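\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Lk}{L_{\kappa^+\kappa}}
\newcommand{\XG}{X^\kappa_{\mathsf{GRAPHS}}}
\newcommand{\XT}{X^\kappa_{\mathsf{TFA}}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Torsion-free abelian groups of any infinite size]{The complexity of embeddability and isomorphism between torsion-free abelian groups of any infinite size}
\author{Claude}
\date{Autonomous unpublished manuscript}

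\begin{abstract}
We prove that for every infinite cardinal $\kappa$ there is a continuous map from graphs of size $\kappa$ to torsion-free abelian groups of size $\kappa$ which reduces isomorphism to isomorphism, and embeddability to both embeddability and pure embeddability. No assumption on cardinal arithmetic is needed. This answers a question of Calderoni. The same construction works for modules over every commutative ring of positive Krull dimension whose size is at most $\kappa$ and less than the continuum. When $\kappa^{<\kappa}=\kappa$, we also show that embeddability between torsion-free abelian groups of size $\kappa$ is invariantly universal, except possibly at certain inaccessible limits of rank-into-rank cardinals.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. Structures with domain $\kappa$ are coded by their atomic diagrams, and so form subspaces of ${}^\kappa 2$. This space carries the \emph{product topology} and the \emph{bounded topology}, whose basic open sets fix a proper initial segment. If $\kappa^{<\kappa}=\kappa$, the two topologies generate the same $\kappa^+$-algebra, whose members are called \emph{Borel}; projections of Borel sets are called \emph{analytic}. A map $f$ \emph{reduces} a binary relation $P$ to a binary relation $Q$ if $x\mathrel{P}y\Leftrightarrow f(x)\mathrel{Q}f(y)$ for all $x,y$. An analytic quasi-order is \emph{complete} if every analytic quasi-order reduces to it by a Borel map. Embeddability between graphs is complete whenever $\kappa^{<\kappa}=\kappa$, by \cite{LR} for $\kappa=\omega$ and by \cite{CMM} for uncountable $\kappa$.

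\begin{theorem}[Calderoni {\cite[Theorem 1.2]{Cal}}]\label{thm:cal}
If $\kappa^{<\kappa}=\kappa>\omega$, then embeddability between graphs of size $\kappa$ is Borel reducible to embeddability between torsion-free abelian groups of size $\kappa$.
\end{theorem}

The proof adapts a functor of Prze\'zdziecki \cite{Prz}, which is a direct limit indexed by all countable subgraphs and therefore needs $\kappa^{\aleph_0}=\kappa$. Calderoni asked whether isomorphism of graphs also reduces to isomorphism of torsion-free abelian groups \cite[Question 6.1]{Cal}. He derived a positive answer from \cite{HM} when $\mathrm V=\mathrm L$ and $\kappa$ is inaccessible.

Much has since been proved for $\kappa=\omega$. Calderoni and Thomas \cite{CT} showed that embeddability between countable torsion-free abelian groups is complete. Paolini and Shelah \cite{PS1} reduced graph isomorphism to isomorphism of these groups, and further proofs are due to Laskowski and Ulrich \cite{LU1,LU2} and to Crittenden and Harrison-Trainor \cite{CHT}. In \cite{PS2} it is shown that this reduction can be taken faithful, and that pure embeddability is complete. The isomorphism reductions rest on a countable combinatorial object built through finite approximations.

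In this paper we treat all three relations with one map, at every infinite cardinal.

\begin{theorem}\label{thm:main}
Let $\kappa$ be any infinite cardinal and $p$ a prime. There is a map $T\mapsto G_T$ from graphs on $\kappa$ to $p$-local torsion-free abelian groups on $\kappa$, continuous for the product topologies, such that for all $T,T'$:
\begin{enumerate}[label=\upshape(\roman*)]
\item $T\cong T'$ if and only if $G_T\cong G_{T'}$;
\item $T$ embeds into $T'$ if and only if $G_T$ embeds into $G_{T'}$, if and only if $G_T$ is isomorphic to a pure subgroup of $G_{T'}$.
\end{enumerate}
\end{theorem}

For regular $\kappa$ such a map is continuous for the bounded topologies too. So Theorem~\ref{thm:main} contains Theorem~\ref{thm:cal} and answers Calderoni's question in $\mathsf{ZFC}$. It also applies to singular cardinals and to cardinals below the continuum.

We borrow from \cite{PS1,LU1} the plan of building one linear structure whose automorphisms induce exactly the permutations of an underlying set. The new ingredient is an explicit structure of this kind in every cardinality. We lift each permutation, as a product of two involutions, to a family of finitary permutations. We then use the triviality of units in group rings of free groups to rule out proper linear combinations of such lifts.

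Section 2 fixes the descriptive set-theoretic framework. Section 3 converts modules with $\kappa$ operators into plain modules, and Section 4 proves Theorem~\ref{thm:main}. In Section 5 we deduce the following strengthening of \cite[Theorem 1.3]{Cal}.

\begin{theorem}\label{thm:modules}
Let $\kappa$ be infinite, and let $R$ be a commutative ring of positive Krull dimension with $|R|\le\kappa$ and $|R|<2^{\aleph_0}$. There is a map from graphs on $\kappa$ to $R$-modules on $\kappa$, continuous for the product topologies, which reduces isomorphism to isomorphism and embeddability to embeddability.
\end{theorem}

Section 6 concerns \emph{invariant universality}, the property that every analytic quasi-order is Borel bi-reducible with embeddability on the models of a single $\Lk$-sentence. This is known for graphs and for groups \cite{FMR,CMMR,CMR,CMM}, but to our knowledge it was not known for abelian groups at any cardinal.

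Call an uncountable strongly inaccessible $\kappa$ \emph{exceptional} if for every $Z\subseteq V_\kappa$ there is $\delta<\kappa$ such that $(V_\delta,\in,Z\cap V_\delta)$ is an elementary substructure of $(V_\kappa,\in,Z)$ and has a non-identity elementary embedding into itself. The rank-into-rank axiom I3 then holds at unboundedly many $\delta<\kappa$. Thus $\omega$ and successor cardinals are not exceptional, and if I3 fails then no cardinal is.

\begin{theorem}\label{thm:inverse}
Suppose that $\kappa^{<\kappa}=\kappa\geq\omega$ and $\kappa$ is not exceptional. The map in Theorem~\ref{thm:main} can be chosen so that the set $\mathcal C$ of groups isomorphic to some $G_T$ is Borel, and there is a Borel map $H\mapsto T_H$ on $\mathcal C$ with $H\cong G_{T_H}$.
\end{theorem}

\begin{corollary}\label{cor:univ}
For such $\kappa$, embeddability between torsion-free abelian groups of size $\kappa$ is invariantly universal. If $\kappa>\omega$, it is strongly invariantly universal.
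\end{corollary}

We do not know whether the last two statements hold at exceptional cardinals.

\section{Preliminaries}

For a ring $\OO$ and a set $S$ we write $\OO[S]$ for the free module on $S$. For an abelian group $M$ we write $M^{(A)}$ for the group of finite sums $\sum_{a\in A}m_ae_a$ with $m_a\in M$. The \emph{support} of such a sum is $\{a\mid m_a\neq0\}$.

\subsection{Spaces of $\kappa$-sized structures}

Graphs are undirected and have no loops, and graph embeddings preserve both edges and non-edges. We denote by $\XG$ and $\XT$ the spaces of graphs and of torsion-free abelian groups with domain $\kappa$. The language of $R$-modules has a function symbol for each scalar. A map between such spaces is continuous for the product topologies if each atomic fact about the output is a locally constant function of the input.

Suppose that $\kappa^{<\kappa}=\kappa$. The logic $\Lk$ allows conjunctions of at most $\kappa$ formulas and quantification over fewer than $\kappa$ variables. From now on \emph{definable} means definable in this logic. A formula with a fixed assignment in $\kappa$ defines a Borel set of structures. Conversely, by the L\'opez-Escobar theorem, a Borel set closed under isomorphism is the set of models of a sentence; see \cite[Theorem 16.8]{Kec} and \cite[Theorem 24]{FHK}.

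Call a function from $\XT$ to $\kappa$ Borel if its fibers are Borel. Substituting fewer than $\kappa$ Borel functions into a formula gives a Borel condition, because there are only $\kappa$ possible assignments. Borel conditions are closed under quantification over sets of size at most $\kappa$. Finally, the least witness to a Borel condition, taken to be $0$ if there is none, is a Borel function.

\subsection{Borel reducibility}

Assume again that $\kappa^{<\kappa}=\kappa$. Embeddability on a class of structures is \emph{invariantly universal} if for every analytic quasi-order $Q$ on ${}^\kappa2$ there is an $\Lk$-sentence, whose models lie in the class, such that $Q$ and embeddability on these models Borel reduce to each other. It is \emph{strongly} invariantly universal if the two reductions can be taken to be mutually inverse modulo the equivalence relations induced by the two quasi-orders.

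\begin{theorem}[\cite{FMR,CMMR} for $\kappa=\omega$, \cite{CMM} for $\kappa>\omega$]\label{thm:graphs}
If $\kappa^{<\kappa}=\kappa$, embeddability on $\XG$ is invariantly universal. If moreover $\kappa>\omega$, it is strongly invariantly universal.
\end{theorem}

\section{Existence of modules with prescribed homomorphisms}\label{sec:modules}

The methods of this section are classical. The use of independent elements of a completion is due to Corner \cite{Cor63}, see also \cite{GM}, and rigid systems in all cardinalities go back to Shelah \cite{She}, see also \cite{Cor89}. We prove the versions we need.

\subsection{$s$-completions}

\begin{notation}\label{not:O}
Let $\OO$ be a valuation domain with $|\OO|\le\kappa$ and $|\OO|<2^{\aleph_0}$, with maximal ideal $\mm$ and residue field $k$. Let $s\in\OO$ be nonzero with $\bigcap_n s^n\OO=0$. Then $s\in\mm$, and every nonzero element of $\OO$ divides a power of $s$. For groups we take $\OO=\mathbb Z_{(p)}$ and $s=p$.
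\end{notation}

An \emph{$s$-homomorphism} is an additive map commuting with $s$. An $\OO$-module $M$ is \emph{reduced} if it is torsion-free and $\bigcap_ns^nM=0$. In that case $M$ embeds in the $\widehat\OO$-module $\widehat M=\varprojlim M/s^nM$, on which $s$ acts injectively, and we have $\bigcap_ns^n\widehat M=0$ and $M\cap s^n\widehat M=s^nM$; see \cite[Chapter 1]{GT}.

We call $M$ \emph{tame} if there is a reduced module $L$ with $|L|<2^{\aleph_0}$ such that the $\OO$-homomorphisms $M\to L$ separate the points of $M$. A tame module is reduced, and any direct sum of copies of it is tame. Let $P\subseteq\widehat\OO$ be the set of sums $\sum_n\epsilon_ns^n$ with $\epsilon_n\in\{0,1\}$.

\begin{lemma}\label{lem:indep}
If $M$ is tame, there are $w_\xi\in P$, for $\xi<2^{\aleph_0}$, such that no nonzero polynomial with coefficients in $M$, in variables indexed by the $\xi$, vanishes in $\widehat M$ at $(w_\xi)_\xi$.
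\end{lemma}

\begin{proof}
It suffices to do this for $L$. The difference of two sums with distinct digit sequences is a power of $s$ times a unit of $\widehat\OO$, so it acts injectively on $\widehat L$. Hence $|P|=2^{\aleph_0}$. By the Vandermonde determinant, a nonzero polynomial in one variable with coefficients in $\widehat L$ has only finitely many roots in $P$.

Choose the $w_\xi$ recursively. There are fewer than $2^{\aleph_0}$ nonzero polynomials over $L$ in the variables with indices $\le\xi$. Each remains nonzero after the earlier $w_\eta$ are substituted, so some $w_\xi\in P$ is a root of none of them.
\end{proof}

\subsection{Rigid families}

A partial function $g$ from $A$ to $A$ induces an endomorphism $\bar g$ of $M^{(A)}$. It sends $me_a$ to $me_{g(a)}$ if $g(a)$ is defined, and to $0$ otherwise.

\begin{definition}
A family $\RR$ of partial functions on $A$ is \emph{rigid} if, for all abelian groups $M$ and $M'$, every homomorphism $\varphi\colon M^{(A)}\to M'^{(A)}$ commuting with all $\bar g$, $g\in\RR$, is \emph{diagonal}. This means that $\varphi(me_a)=\psi(m)e_a$ for a homomorphism $\psi$ independent of $a$.
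\end{definition}

A family containing a rigid family is rigid.

\begin{lemma}\label{lem:rigid}
Every infinite set carries a countable rigid family.
\end{lemma}

\begin{proof}
On a countable set take all functions with a one-point domain.

Let $\kappa$ be regular and uncountable, and let $S$ be the set of ordinals below $\kappa$ of cofinality $\omega$. Fix a bijection $\alpha\mapsto t_\alpha$ from $\kappa$ onto the set of nonempty finite strictly decreasing sequences in $\kappa$. We use the following functions:
\begin{itemize}
\item $h$, where $h(\alpha)$ is the last entry of $t_\alpha$;
\item $\partial$, where $t_{\partial(\alpha)}$ is $t_\alpha$ without its last entry, if this is nonempty;
\item the identity of $S$, and the constant function $z$ with value $0$;
\item a function $c\colon S\to\kappa$ all of whose fibers are stationary, which exists by Solovay's splitting theorem;
\item functions $g_n\colon S\to\kappa$ such that $(g_n(\delta))_{n<\omega}$ increases strictly to $\delta$.
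\end{itemize}
Let $\varphi$ commute with the induced maps. Because of $z$, we can define $\psi$ by $\varphi(me_0)=\psi(m)e_0$.

Let $D_\beta$ consist of the elements supported on $\{\alpha\mid h(\alpha)\ge\beta\}$. Then $D_0$ is the whole group, $D_{\beta+1}=\bar\partial(D_\beta)$, and $D_\beta$ is the intersection of the earlier terms for limit $\beta$. So $\varphi$ preserves every $D_\beta$. Applying $\bar h$, we see that $\varphi(me_\beta)$ is supported on ordinals $\ge\beta$.

Fix $m$ and $\alpha$. The ordinals $\delta$ such that $\varphi(me_\beta)$ is supported on $\delta$ for all $\beta<\delta$ form a club. Choose one in $S$ with $c(\delta)=\alpha$. Then $x=\varphi(me_\delta)$ is supported on $S\setminus\delta$. Suppose that its support contains some $\delta'>\delta$. For large $n$ the function $g_n$ is injective on this support and $g_n(\delta')>\delta$, so $\bar g_n(x)$ is not supported on $\delta$. This is impossible, as $\bar g_n(x)=\varphi(me_{g_n(\delta)})$. Hence $x=m'e_\delta$. Applying $\bar z$ gives $m'=\psi(m)$, and applying $\bar c$ gives $\varphi(me_\alpha)=\psi(m)e_\alpha$.

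Finally, let $\kappa$ be singular of cofinality $\nu$, and the supremum of infinite regular cardinals $\mu_i$, $i<\nu$. Put $A=\{(j,i,\alpha)\mid j,i<\nu,\ \alpha<\mu_i\}$. A countable rigid family on $\nu$, acting on the first coordinate, forces $\varphi$ to be diagonal in $j$. Adding the identity of $\{(j,i,\alpha)\mid j=i\}$ then forces $\varphi$ to preserve the coordinate $i$. Next add, for each $n$, the function acting on the third coordinate by the $n$-th member of a countable rigid family on $\mu_i$. Now $\varphi(me_{(j,i,\alpha)})=\psi_i(m)e_{(j,i,\alpha)}$, and a constant function forces all $\psi_i$ to be equal.
\end{proof}

\subsection{Removing the operators}\label{sub:coding}

Let $M$ be a tame module of size $\kappa$, and $\FF$ a family of at most $\kappa$ of its $\OO$-endomorphisms. An \emph{endomorphism of $(M,\FF)$} is an $\OO$-endomorphism commuting with all members of $\FF$.

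Fix a set $A$ of size $\kappa$, a point $0\in A$, and a rigid family $\RR$ on $A$ with $|\RR|\le\min(\kappa,2^{\aleph_0})$ which contains the constant function $z$ with value $0$. List the members of $\FF$ together with the scalar multiplications as $(f_a)_{a\in A}$. Put
\[
W=M^{(A)},\qquad F(me_a)=f_a(m)e_a,\qquad N=W\oplus W.
\]
We identify $M$ with $Me_0$ and $W$ with $W\oplus0$. Choose the $w_\xi$ for $N$ as in Lemma~\ref{lem:indep}.

Given a pair $U=(U^+,U^-)$ of direct summands of $M$, consider the following direct summands of $N$:
\[
N,\quad W\oplus0,\quad 0\oplus W,\quad\text{the graphs of }\mathrm{id}_W,\ F,\ \bar g\ (g\in\RR),\quad U^+,\quad U^-.
\]
List them as $(U_\xi)_{\xi<\theta}$, where $\theta\le\min(\kappa,2^{\aleph_0})$ and $U_0=N$, in an order not depending on $U$. Define
\begin{equation}\label{eq:G}
G(U)=\Big\{x\in\widehat N\ \Big|\ s^nx\in N+\sum_{\xi<\theta}w_\xi U_\xi\text{ for some }n\Big\}.
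\end{equation}
This is an $\OO$-module of size $\kappa$. It is \emph{$s$-pure} in $\widehat N$, that is, $G(U)\cap s^n\widehat N=s^nG(U)$ for all $n$. Consequently, if $w\in P$ has partial sums $w^{(n)}=\sum_{i<n}\epsilon_is^i$, then for $x,y\in G(U)$
\begin{equation}\label{eq:w}
y=wx\iff y-w^{(n)}x\in s^nG(U)\text{ for all }n.
\end{equation}

\begin{lemma}\label{lem:recover}
We have $N=\{x\in G(U)\mid w_0x\in G(U)\}$ and $U_\xi=\{x\in N\mid w_\xi x\in G(U)\}$.
\end{lemma}

\begin{proof}
The inclusions from left to right are clear. Suppose that $s^nx=v+\sum w_\xi u_\xi$ and $s^nw_0x=v'+\sum w_\xi u'_\xi$ as in \eqref{eq:G}. Multiply the first equation by $w_0$ and compare the terms of degree two. All $u_\xi$ vanish, so $s^nx\in N$ and $x\in N$. If $x\in N$ and $s^nw_\xi x=v'+\sum w_\eta u'_\eta$, then $s^nx=u'_\xi\in U_\xi$. Since $N/U_\xi$ is torsion-free, $x\in U_\xi$.
\end{proof}

\begin{proposition}\label{prop:coding}
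Let $U$ and $U'$ be pairs of direct summands of $M$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $s$-homomorphism $G(U)\to G(U')$ restricts to an endomorphism of $(M,\FF)$ mapping $U^\pm$ into $U'^\pm$.
\item Every automorphism $\psi$ of $(M,\FF)$ with $\psi(U^\pm)\subseteq U'^\pm$ extends to an $\OO$-linear embedding $G(U)\to G(U')$ with $s$-pure image. It is onto if $\psi(U^\pm)=U'^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:w} and Lemma~\ref{lem:recover}, the map sends $N$ into $N$ and each $U_\xi$ into $U'_\xi$. Hence its restriction to $N$ has the form $\varphi\oplus\varphi$, where $\varphi$ commutes with $F$ and with all $\bar g$. By rigidity $\varphi$ is diagonal, induced by some $\psi$. Since $\varphi$ commutes with $F$, the map $\psi$ commutes with every $f_a$.

(ii) Let $\psi$ act diagonally on both copies of $W$, and extend it to an automorphism of $\widehat N$. This maps $G(U)$ onto $G(\psi U^+,\psi U^-)$, which is contained in $G(U')$ and is $s$-pure in $\widehat N$.
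\end{proof}

\section{Embeddability and isomorphism between torsion-free abelian groups}\label{sec:main}

We work over any $\OO$ as in Notation~\ref{not:O}. Let $J$ be the ordinal sum $\kappa+\kappa$, so that $\kappa\subseteq J$ has a complement of size $\kappa$, and let $I=J\times J$.

\begin{definition}
A \emph{lifting system} consists of a set $D$ of size $\kappa$, a group $K$ of $\kappa$ permutations of $I$, a set $B\subseteq I^D$ of size $\kappa$ and a surjection $\ell\colon B\to I$, such that every permutation $\rho$ of $I$ has a lift. A \emph{lift} of $\rho$ is an element $\sigma\in K^D$, acting coordinatewise on $I^D$, such that $\sigma B=B$ and $\ell(\sigma b)=\rho(\ell(b))$ for all $b\in B$.
\end{definition}

\begin{lemma}\label{lem:system}
There is a lifting system.
\end{lemma}

\begin{proof}
Let $D$ be the set of finite subsets of $I$, and $K$ the group of permutations moving finitely many points. Let $B$ consist of the functions $b\colon D\to I$ for which there is $d_0\in D$ with $b(d)=b(d\cap d_0)$ for all $d$. Any finite superset of $d_0$ has the same property, so $\ell(b)=b(d_0)$ is well defined. Each $b\in B$ is determined by finitely many data, and $B$ contains the constant functions. Thus $|B|=\kappa$ and $\ell$ is onto.

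Suppose first that $\rho^2=\mathrm{id}$. Define $\sigma_d\in K$ by
\[
\sigma_d(i)=\begin{cases}\rho(i)&\text{if }i\in d\text{ and }\rho(i)\in d,\\ i&\text{otherwise.}\end{cases}
\]
Let $b\in B$ have witness $d_0$. The range of $b$ is finite, so we may enlarge $d_0$ to contain $\ran b$ and its image under $\rho$. Then $\sigma_d(b(d))=\sigma_{d\cap d_0}(b(d\cap d_0))$ for every $d$, and the value at $d_0$ is $\rho(\ell(b))$. Hence $\sigma b\in B$ and $\ell(\sigma b)=\rho(\ell(b))$. As $\sigma^2=1$, we have $\sigma B=B$.

Every permutation is a product of two permutations of order at most two: on each cycle, viewed as $\mathbb Z$ or $\mathbb Z/n\mathbb Z$, compose $x\mapsto-x$ with $x\mapsto1-x$. The product of their lifts is a lift of the product.
\end{proof}

Fix a lifting system. For each nonempty finite $E\subseteq D$, let $\Gamma_E$ be the free group on the \emph{set} $K^E$. It acts on $I^E$ through the natural surjection onto the group $K^E$. Let $\Lambda_E=\OO[\Gamma_E]$ be its group ring, and write $\bar u$ for the image of $u\in\Lambda_E$ in $k[\Gamma_E]$.

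Free groups admit linear orders invariant under multiplication on both sides. In a group ring of such a group over a domain, the greatest term of a product of nonzero elements is the product of their greatest terms, and likewise for least terms. This yields the following well-known fact (cf.\ \cite{Hig}):
\begin{equation}\label{eq:units}
\parbox{.82\textwidth}{the rings $\Lambda_E$ and $k[\Gamma_E]$ have no zero divisors, and in them an element with at least two terms has neither a left nor a right inverse.}
\end{equation}
For each $u\in\Lambda_E$ such that $\bar u$ has at least two terms, define the left $\Lambda_E$-module
\[
Q_{E,u}=\Lambda_E\Big/\bigcap_n(\Lambda_Eu+s^n\Lambda_E).
\]
The image of $1$ in $Q_{E,u}$ is nonzero, since $\bar u$ has no left inverse. These modules will serve to detect failures of injectivity.

\begin{definition}
Let $M$ be the direct sum of the following \emph{components}, for all $E$ and $u$ as above:
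\[
\OO,\quad\OO[J],\quad\OO[I],\quad\OO[B],\quad\OO[I^E],\quad\Lambda_E,\quad Q_{E,u}.
\]
Let $\FF$ consist of the projections onto the components and of the following maps, extended by zero on the other components:
\begin{enumerate}[label=\upshape(\alph*)]
\item the right multiplications of $\Lambda_E$ by elements of $\Gamma_E$, the augmentations $\varepsilon\colon\Lambda_E\to\OO$, and the quotient maps $\Lambda_E\to Q_{E,u}$;
\item the \emph{orbit maps} $\Lambda_E\to\OO[I^E]$, $a\mapsto a\cdot v$, for $v\in I^E$;
\item the linear extensions of the restrictions $B\to I^E$ and $I^E\to I^{E'}$ for $E'\subseteq E$, of $\ell\colon B\to I$, and of the two projections $I\to J$.
\end{enumerate}
\end{definition}

Both $M$ and $\FF$ have size $\kappa$.

\begin{lemma}\label{lem:tame}
The module $M$ is tame.
\end{lemma}

\begin{proof}
Since $\OO$ is a valuation domain, every nonzero $b\in\Lambda_E$ can be written as $r'b'$ with $r'\in\OO$ and $\bar b'\ne0$. Suppose that $ra=bu$ with $0\ne r\in\OO$. By \eqref{eq:units} the element $b'u$ has a unit coefficient, so $r$ divides $r'$ and $a\in\Lambda_Eu$. Thus $Y=\Lambda_E/\Lambda_Eu$ is torsion-free over $\OO$. If $ry\in\bigcap_ns^nY$ with $r\neq0$, then $y\in\bigcap_ns^nY$, because $r$ divides a power of $s$. It follows that $Q_{E,u}=Y/\bigcap_ns^nY$ is reduced.

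The element $u$ belongs to $\OO[\Gamma]$ for some finitely generated free factor $\Gamma$ of $\Gamma_E$. Decomposing $\Gamma_E$ into left cosets of $\Gamma$ shows that $Q_{E,u}$ is, as an $\OO$-module, a direct sum of copies of the analogous quotient of $\OO[\Gamma]$. Up to isomorphism there are at most $|\OO|$ such quotients, each of size at most $|\OO|$. Their direct sum with $\OO$ witnesses tameness, as the remaining components are free.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi$ be a permutation of $J$ and $\sigma$ a lift of $\pi\times\pi$. For each $E$ let $\gamma_E\in\Gamma_E$ act on $I^E$ as $\sigma\restriction E$. There is an automorphism of $(M,\FF)$ which fixes $\OO$, acts by $\pi$, $\pi\times\pi$ and $\sigma$ on $\OO[J]$, $\OO[I]$ and $\OO[B]$, and acts by left multiplication by $\gamma_E$ on $\OO[I^E]$, $\Lambda_E$ and $Q_{E,u}$.
\end{lemma}

\begin{proof}
The map described is bijective on each component. The operators in (a) and (b) commute with it because they are homomorphisms of left $\Lambda_E$-modules, with the trivial action on $\OO$. Those in (c) do so by the definition of a lift and the choice of the $\gamma_E$.
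\end{proof}

Such $\gamma_E$ always exist: take the free generator $\sigma\restriction E$. The next lemma is the converse we need.

\begin{lemma}\label{lem:key}
Let $\psi$ be an injective endomorphism of $(M,\FF)$. There is a function $f\colon J\to J$ such that, for all $(x,y)\in I$, the pair $(f(x),f(y))$ lies in the support of $\psi(x,y)\in\OO[I]$. If $\psi$ is bijective, the functions obtained from $\psi$ and $\psi^{-1}$ are mutually inverse.
\end{lemma}

\begin{proof}
The map $\psi$ preserves every component, and acts on $\OO$ as multiplication by some $c\neq0$. Say that $v\in\OO[S]$ has \emph{leading element} $y\in S$ if $v\in c\,(y+\mm\,\OO[S])$. A leading element is unique and lies in the support of $v$. A map $S\to S'$ carries a leading element of $v$ to a leading element of the image of $v$. If the map is injective on the support of $v$ and the image has a leading element, then so does $v$.

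Fix $E$. As $\psi$ commutes with right multiplications, it acts on $\Lambda_E$ as left multiplication by some $a_E$, and $\varepsilon(a_E)=c$. Write $a_E=ru$ with $r\in\OO$ and $\bar u\ne0$. If $\bar u$ had at least two terms, then $\psi$ would send the nonzero image of $1$ in $Q_{E,u}$ to the image of $ru$, which is zero. So $\bar u$ has exactly one term. Therefore $\varepsilon(u)$ is a unit, and $a_E=c\,\varepsilon(u)^{-1}u$ has a leading element. The orbit maps give $\psi(v)=a_E\cdot v$ for $v\in I^E$, so $\psi(v)$ has a leading element too.

Now let $b\in B$. Choose $E$ so that the finitely many functions in the support of $\psi(b)$ have distinct restrictions to $E$. The restriction of $\psi(b)$ is $\psi(b\restriction E)$, which has a leading element. Hence $\psi(b)$ has one. Applying $\ell$ and then the projections, we find that $\psi(x,y)$ and $\psi(x)$ have leading elements for all $x,y\in J$. Let $f(x)$ be that of $\psi(x)$. The projections show that the leading element of $\psi(x,y)$ is $(f(x),f(y))$.

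If $\psi$ is bijective, then $c$ is a unit and $\psi^{-1}$ has the constant $c^{-1}$. If $f'$ is its function, then $x=\psi^{-1}\psi(x)\in f'(f(x))+\mm\,\OO[J]$. So $f'f=\mathrm{id}$, and symmetrically $ff'=\mathrm{id}$.
\end{proof}

\begin{definition}
For $T\in\XG$, let $U_T^+\subseteq\OO[I]$ be spanned by the pairs $(x,y)\in\kappa\times\kappa$ adjacent in $T$. Let $U_T^-$ be spanned by the non-adjacent pairs $(x,y)\in\kappa\times\kappa$ with $x\ne y$. With the notation of Subsection~\ref{sub:coding}, put
\[
G_T=G(U_T^+,U_T^-).
\]
\end{definition}

\begin{lemma}\label{lem:cont}
The modules $G_T$ can be copied onto $\kappa$ in such a way that the resulting map on $\XG$ is continuous for the product topologies.
\end{lemma}

\begin{proof}
Every $G_T$ lies between $G_*=G(0,0)$ and $G^*=G(\OO[I],\OO[I])$, which both have size $\kappa$. Given $x\in G^*$, write $s^nx$ as in \eqref{eq:G}, and let $u^+,u^-\in\OO[I]$ be the coefficients belonging to the two variable summands. By Lemma~\ref{lem:indep}, $x\in G_T$ if and only if $u^+\in U_T^+$ and $u^-\in U_T^-$. This depends on finitely many pairs of vertices of $T$.

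Partition $G^*$ into countable blocks $C_\alpha$, $\alpha<\kappa$, each containing infinitely many elements of $G_*$, and order each block in type $\omega$. Let $(\alpha,n)$ name the $n$-th element of $C_\alpha\cap G_T$. For fixed $(\alpha,n)$ this element of $G^*$ is a locally constant function of $T$. Hence so is the truth value of each atomic formula. Finally identify $\kappa\times\omega$ with $\kappa$.
\end{proof}

\begin{lemma}\label{lem:forward}
If $T$ embeds into $T'$, there is an $\OO$-linear embedding $G_T\to G_{T'}$ with $s$-pure image. If $T\cong T'$, there is an $\OO$-linear isomorphism $G_T\to G_{T'}$.
\end{lemma}

\begin{proof}
An embedding $f\colon T\to T'$ extends to a permutation $\pi$ of $J$, since the complements of $\kappa$ and of $\ran f$ in $J$ both have size $\kappa$. The automorphism given by Lemma~\ref{lem:lift} maps $U_T^\pm$ into $U_{T'}^\pm$, and onto it when $f$ is an isomorphism. Apply Proposition~\ref{prop:coding}(ii).
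\end{proof}

\begin{lemma}\label{lem:backward}
If there is an injective $s$-homomorphism $G_T\to G_{T'}$, then $T$ embeds into $T'$. If there is a bijective one, then $T\cong T'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:coding}(i) we get an injective endomorphism $\psi$ of $(M,\FF)$ with $\psi(U_T^\pm)\subseteq U_{T'}^\pm$. Let $f$ be given by Lemma~\ref{lem:key}. If $x,y\in\kappa$ are adjacent in $T$, then $(f(x),f(y))$ lies in the support of an element of $U_{T'}^+$, so it is an edge of $T'$. In the same way $f$ sends distinct non-adjacent vertices of $T$ to distinct non-adjacent vertices of $T'$. Thus $f\restriction\kappa$ is an embedding. In the bijective case, the same argument applied to the inverse map gives an embedding $T'\to T$, which is inverse to $f\restriction\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\OO=\mathbb Z_{(p)}$ and $s=p$. Each $G_T$ is a torsion-free $\mathbb Z_{(p)}$-module, every group homomorphism is an $s$-homomorphism, and a $p$-pure $\mathbb Z_{(p)}$-submodule is a pure subgroup. The theorem now follows from Lemmas~\ref{lem:cont}, \ref{lem:forward} and~\ref{lem:backward}.
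\end{proof}

\section{Embeddability and isomorphism between $R$-modules}

Only the choice of $\OO$ remains to be made.

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Choose prime ideals $\mathfrak p\subsetneq\mathfrak q$ of $R$ and $r\in\mathfrak q\setminus\mathfrak p$. By Chevalley's extension theorem, the fraction field of $R/\mathfrak p$ has a valuation ring $\OO'\supseteq R/\mathfrak p$ in which the image of $r$ is a nonzero non-unit. An element lies outside the ideal $\mathfrak p'=\bigcap_nr^n\OO'$ exactly when it divides a power of $r$. So $\mathfrak p'$ is prime and does not contain $r$. Then $\OO=\OO'/\mathfrak p'$ and the image $s$ of $r$ are as in Notation~\ref{not:O}.

Regard $G_T$ as an $R$-module through $R\to\OO$. Every $\OO$-linear map is $R$-linear, and every $R$-linear map is an $s$-homomorphism. Apply Lemmas~\ref{lem:cont}, \ref{lem:forward} and~\ref{lem:backward}.
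\end{proof}

The $\mathbb S$-cotorsion-free rings of \cite[Theorem 1.3]{Cal} contain a non-unit which is not a zero divisor, so they have positive Krull dimension. For $\kappa=\omega$ the isomorphism part of Theorem~\ref{thm:modules} is due to Laskowski and Ulrich \cite{LU2}, who also treat rings of dimension zero; see \cite{LU3} for noncommutative rings.

\section{The invariant universality problem}

In this section $\kappa^{<\kappa}=\kappa$ is not exceptional, and $\OO=\mathbb Z_{(p)}$. We choose the rigid family and the lifting system so that $G_T$ can be decoded in a Borel way. In the last case of the next proof, the bound on supports is the device used in \cite{Prz}.

\begin{lemma}\label{lem:definable}
There is a rigid family $\RR$ on a set $A$ of size $\kappa$, with $|\RR|\le\min(\kappa,2^{\aleph_0})$, such that for every abelian group $M$ of size at most $\kappa$ each subgroup $Me_a$ is definable without parameters in $(M^{(A)},+,(\bar g)_{g\in\RR})$.
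\end{lemma}

\begin{proof}
For $\kappa=\omega$ the functions with a one-point domain work. For $\kappa>\omega$ we add functions to a countable rigid family on $A$.

\emph{Case 1: $2^\lambda=\kappa$ for some infinite $\lambda<\kappa$.} Let $A=\lambda\times\kappa$, and fix distinct sets $Y_\beta\subseteq\lambda$ for $\beta<\kappa$. Add the functions $g\times\mathrm{id}$, for $g$ in a countable rigid family on $\lambda$. Add also the identity $q$ of $\{(\xi,\beta)\mid\xi\in Y_\beta\}$ and a bijection from $\{0\}\times\kappa$ onto $A$.

By rigidity, a homomorphism $\mathbb Z^{(\lambda)}\to M^{(A)}$, $e_\xi\mapsto x_\xi$, intertwines every $\bar g$ with $\overline{g\times\mathrm{id}}$ exactly when $x_\xi=\sum_\beta m_\beta e_{(\xi,\beta)}$ with coefficients independent of $\xi$. Require in addition that $\bar q(x_\xi)=x_\xi$ for $\xi\in Y_\alpha$ and $\bar q(x_\xi)=0$ for $\xi\notin Y_\alpha$. This holds exactly when $m_\beta=0$ for all $\beta\ne\alpha$. So $Me_{(0,\alpha)}$ is defined by quantifying over $(x_\xi)_{\xi<\lambda}$, and the bijection gives the other coordinates.

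\emph{Case 2: $\kappa$ is strongly inaccessible.} Let $Z\subseteq V_\kappa$ witness that $\kappa$ is not exceptional. Types and elementary maps refer to first-order formulas evaluated in $(V_\kappa,\in,Z)$. Let $A={}^\omega V_\kappa$. Add the function $a\mapsto a\circ r$ for each $r\colon\omega\to\omega$, and write $\bar r$ for the induced map. For each complete type in $\omega$ variables, add the identity of the set of its realizations. These are $2^{\aleph_0}$ functions.

For $\omega\le\delta<\kappa$, a \emph{$\delta$-thread} is a family $(x_a)$ in $M^{(A)}$, indexed by $a\in{}^\omega V_\delta$, such that $x_{a\circ r}=\bar r(x_a)$ for all $a,r$, and each $x_a$ is supported on sequences of the same type as $a$. Being a $\delta$-thread is a definable condition on fewer than $\kappa$ variables. We claim that every $\delta$-thread has a unique representation
\begin{equation}\label{eq:thread}
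x_a=\sum_{j\in\Phi}m_je_{j\circ a},
\end{equation}
where $\Phi$ is a finite set of elementary maps $V_\delta\to V_\kappa$ and all $m_j$ are nonzero.

Write $a\le a'$ if $\ran a\subseteq\ran a'$, that is, if $a=a'\circ r$ for some $r$. The size of the support of $x_a$ is monotone in $a$. Countably many sequences have an upper bound, so this size attains a maximum at some $a_0$. A sequence in the support of $x_a$ is $j\circ a$ for a unique elementary map $j$ defined on $\ran a$. For $a'\ge a\ge a_0$, restriction of these maps is, by maximality, a bijection from the terms of $x_{a'}$ to those of $x_a$, and it preserves coefficients. So each term of $x_{a_0}$ determines a directed family of maps, whose union is elementary on $V_\delta$. This gives \eqref{eq:thread} for $a\ge a_0$, hence for all $a$. Uniqueness holds because finitely many distinct maps already differ on a countable set. By uniqueness, if one thread extends another, then each map occurring in the shorter one extends to a map occurring in the longer one.

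Let $\Theta_0$ be the set of all threads. Put a $\delta$-thread of $\Theta_\beta$ into $\Theta_{\beta+1}$ if it extends to a $\delta'$-thread in $\Theta_\beta$ whenever $\delta<\delta'<\kappa$, and take intersections at limits. By induction, the set of $\delta$-threads in $\Theta_\beta$ is definable for all $\beta<\kappa^+$. There are at most $\kappa$ threads, so $\Theta_\beta=\Theta_{\beta+1}=:\Theta$ for some $\beta<\kappa^+$. The threads $x_a=me_a$ belong to $\Theta$.

There are no others. Otherwise some $\delta_0$-thread in $\Theta$ involves a non-identity map $j_0$. Recursively choose $\delta_{n+1}>\delta_n$ such that $V_{\delta_{n+1}}$ contains the range of $j_n$ and is an elementary substructure of $(V_\kappa,\in,Z)$. Extend the current thread to a $\delta_{n+1}$-thread in $\Theta$, and extend $j_n$ to a map $j_{n+1}$ occurring in it. For $\delta=\sup_n\delta_n$, the structure $(V_\delta,\in,Z\cap V_\delta)$ is elementary in $(V_\kappa,\in,Z)$, and $\bigcup_nj_n$ is a non-identity elementary embedding of it into itself. This contradicts the choice of $Z$. Thus, for any $\delta$ with $a\in{}^\omega V_\delta$, the subgroup $Me_a$ is the set of $a$-th entries of $\delta$-threads in $\Theta$.
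\end{proof}

We use this family, enlarged by the constant function $z$, in Subsection~\ref{sub:coding}. For the lifting system we take $D=\kappa$ and let $K$ be the group of permutations of $I$ moving fewer than $\kappa$ points. We let $B$ be the set of eventually constant functions $\kappa\to I$, and $\ell(b)$ the eventual value of $b$. Both $K$ and $B$ have size $\kappa^{<\kappa}=\kappa$. Every injection between subsets of $I$ of size less than $\kappa$ extends to a member of $K$. Moreover,
\begin{equation}\label{eq:eventual}
\text{if for each $i$ we have $\sigma_\alpha(i)=\rho(i)$ for all large $\alpha$, then $\sigma$ is a lift of $\rho$.}
\end{equation}
Indeed, the same hypothesis then holds for $\sigma^{-1}$ and $\rho^{-1}$, so $\sigma B=B$. Hence this is a lifting system, and Section~\ref{sec:main} applies.

\begin{lemma}\label{lem:formulas}
There are formulas, independent of $T$, which define in every $G_T$ the subgroup $M$, the members of $\FF$, and $U_T^\pm$. Moreover, for each $x\in G^*$ there are a finite tuple $\bar m_x$ in $M$ and a formula $\chi_x$ such that, whenever $x\in G_T$, it is the unique solution of $\chi_x(\bar m_x,y)$ in $G_T$.
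\end{lemma}

\begin{proof}
By \eqref{eq:w} the relations $y=w_\xi x$ are definable. By Lemma~\ref{lem:recover}, so are $N$ and all $U_\xi$. We can therefore define $W$, the maps $F$ and $\bar g$, and the identification between the two copies of $W$. By Lemma~\ref{lem:definable} each $Me_a$ is definable, and $\bar z$ restricts to a bijection $Me_a\to M$. So the maps $m\mapsto me_a$ are definable, and through $F$ so are the $f_a$.

For the last assertion, write $p^nx=v+\sum w_\xi u_\xi$ as in \eqref{eq:G}. If $x\in G_T$, all these summands lie in $G_T$. Each of $v$ and the $u_\xi$ is a finite sum of elements $me_a$ from the two copies of $W$. Let $\bar m_x$ list the coefficients $m$, and let $\chi_x$ express the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
We describe a procedure which assigns to every $H\in\XT$ a graph $T_H$ and a function $\iota_H\colon G^*\to H$. Each choice is the least witness in $H$ to a Borel condition, with an arbitrary default where the description makes no sense. So $T_H$ and all values of $\iota_H$ are Borel functions of $H$.

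We shall show that, if $H$ is isomorphic to some $G_T$, then $\iota_H$ restricts to an isomorphism $G_{T_H}\to H$. This suffices, for then $\mathcal C$ is the set of $H$ for which that restriction is an isomorphism, which is a Borel condition. In the verification we identify $H$ with $G_T$. The procedure itself uses only the formulas of Lemma~\ref{lem:formulas}, with elements of the fixed module $M$ serving as indices.

\emph{Step 1.} Choose a generator of the component $\OO$ of $H$. After multiplying the identification by a unit, we may assume that it is $1$. From this parameter the bases of the free components are definable. By \eqref{eq:units}, $\Gamma_E$ is the set of elements of augmentation $1$ which generate $\Lambda_E$ as a right module. The set $I^E$ consists of the images of $\Gamma_E$ under the orbit maps. The set $B$ consists of the elements of $\OO[B]$ whose restriction to each $E$ lies in $I^E$. Finally, $I$ and $J$ are images of $B$ under operators in $\FF$.

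\emph{Step 2.} The subset $\kappa$ of $J$ is definable in $H$, as the first projection of $I\cap(U_T^+\cup U_T^-)$. Enumerate it and its complement in $J$ increasingly, in the order of the domain of $H$. This gives a bijection $\pi$ from the index set $J$ onto the copy of $J$ in $H$, which maps $\kappa$ onto $\kappa$. Put $\rho=\pi\times\pi$. Declare $x,y\in\kappa$ adjacent in $T_H$ if $\rho(x,y)\in U_T^+$.

\emph{Step 3.} Fix in advance an enumeration $(i_\xi)_{\xi<\kappa}$ of $I$. For each $\xi$ choose $b_\xi\in B$ with $\ell(b_\xi)=\rho(i_\xi)$. For $\alpha<\kappa$, let $\beta(\alpha)$ be the largest $\beta\le\alpha$ such that the elements $b_\xi(\alpha)$, $\xi<\beta$, are distinct. Choose $\gamma_\alpha\in\Gamma_{\{\alpha\}}$ with
\[
\gamma_\alpha\cdot i_\xi=b_\xi(\alpha)\qquad\text{for all }\xi<\beta(\alpha).
\]
This condition is expressed by orbit and restriction maps, and it can be met by the extension property of $K$. Let $\sigma_\alpha\in K$ be the permutation by which $\gamma_\alpha$ acts. Since $\kappa$ is regular, for each $\beta<\kappa$ and all large $\alpha$ we have $b_\xi(\alpha)=\rho(i_\xi)$ for all $\xi<\beta$. So $\beta(\alpha)$ tends to $\kappa$, and $\sigma$ is a lift of $\rho$ by \eqref{eq:eventual}.

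\emph{Step 4.} For each $E$ choose $\gamma_E\in\Gamma_E$ such that, for all $v\in I^E$ and $\alpha\in E$, the restriction of $\gamma_E\cdot v$ to $\{\alpha\}$ is $\gamma_\alpha\cdot v(\alpha)$. Lemma~\ref{lem:lift} now gives an automorphism $\psi$ of $(M,\FF)$, and $\psi(U_{T_H}^\pm)=U_T^\pm$ by Step 2.

Each value of $\psi$ is determined in a Borel way by our choices. On $\OO$, $\OO[J]$ and $\OO[I]$ this is clear. On $\Lambda_E$, $Q_{E,u}$ and $\OO[I^E]$ the values come from $\gamma_E$ by the operators in (a) and (b) and linearity. For $b\in B$, the value $\psi(b)$ is the unique element of $B$ whose restriction to each $\{\alpha\}$ is $\gamma_\alpha\cdot b(\alpha)$.

Let $\iota_H(x)$ be the least solution of $\chi_x(\psi(\bar m_x),y)$ in $H$. By Proposition~\ref{prop:coding}(ii), $\psi$ extends to an isomorphism $G_{T_H}\to H$. Isomorphisms preserve formulas, so by Lemma~\ref{lem:formulas} this extension agrees with $\iota_H$ on $G_{T_H}$.
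\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
Let $\mathcal G\subseteq\XG$ be Borel and closed under isomorphism, and put $\mathcal C'=\{H\in\mathcal C\mid T_H\in\mathcal G\}$. This set is Borel, and it is closed under isomorphism by Theorem~\ref{thm:main}(i). So it is the set of models of an $\Lk$-sentence. The maps $T\mapsto G_T$ and $H\mapsto T_H$ between $\mathcal G$ and $\mathcal C'$ are Borel reductions for embeddability, and they are mutually inverse up to isomorphism. Composing them with the reductions given by Theorem~\ref{thm:graphs} proves the corollary.
\end{proof}

The assumption that $\kappa$ is not exceptional was used only in Case 2 of Lemma~\ref{lem:definable}. Theorems~\ref{thm:main} and~\ref{thm:modules} do not depend on it.

\begin{question}
Is embeddability between torsion-free abelian groups of size $\kappa$ invariantly universal when $\kappa$ is exceptional?
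\end{question}

\end{document}
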